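\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}

\title{The induced-$H$-free process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the induced-$H$-free process, the edges of $K_n$ are offered in a uniformly random order, and each is kept unless it creates an induced copy of a fixed graph $H$. We prove that for every strictly $2$-balanced $H$, with high probability every degree of the terminal graph has order
\[
n^{1-(v_H-2)/(e_H-1)}(\log n)^{1/(e_H-1)}.
\]
For example, the induced-$C_4$-free process ends with $\Theta(n^{4/3}(\log n)^{1/3})$ edges. The result remains true when rejected edges may be offered again, because the process is trapped at an early stage: no later sequence of permitted additions can raise the maximum degree by more than a constant factor. For arbitrary $H$, we show that the terminal graph has $O(n\log n)$ edges if $H$ is a forest, and at least $n^{1+\Omega(1)}$ edges otherwise.
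\end{abstract}

\section{Introduction}\label{sec:intro}

Random graph processes go back to Erd\H{o}s and R\'enyi \cite{ER}, who revealed the $N=\binom n2$ edges of $K_n$ in a uniformly random order $e_1,\ldots,e_N$. A constrained process uses the same order, but keeps an edge only if a prescribed property survives. The best known example is the $H$-free process, which rejects every edge that would complete a copy of a fixed graph $H$. Erd\H{o}s, Suen and Winkler \cite{ESW} asked for its final number of edges.

Most work on this question concerns \emph{strictly $2$-balanced} graphs. These are the graphs $H$ with $v_H,e_H\ge3$ such that
\[
\frac{e_J-1}{v_J-2}<\frac{e_H-1}{v_H-2}
\qquad\text{for every proper subgraph $J$ with $v_J\ge3$.}
\]
They include cycles, cliques $K_k$ with $k\ge3$, and complete bipartite graphs $K_{k,\ell}$ with $k,\ell\ge2$. For such $H$, put
\[
\alpha=\frac{v_H-2}{e_H-1},\qquad d_H(n)=n^{1-\alpha}(\log n)^{1/(e_H-1)}.
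\]
Osthus and Taraz \cite{OT} found the final size of the $H$-free process up to a logarithmic factor, and Bohman \cite{Boh} found its order for the triangle. Bohman and Keevash \cite{BK} proved that the minimum degree is $\Omega(d_H(n))$ and conjectured that the maximum degree is $O(d_H(n))$. The conjecture was confirmed for $K_4$ \cite{WarK4,Wol} and for cycles \cite{Pic,WarCl}, and very recently in general by He \cite{He}. For the triangle, the leading constant is also known \cite{BK2,FGM}.

There is no comparable theory for constraints that can be violated by deleting an edge. Kam\v{c}ev, Krivelevich, Morrison and Sudakov \cite{KKMS} analyzed one such constraint, the K\H{o}nig property. Lou, Song and Yan \cite{LSY} considered a forbidden induced subgraph. They described the components of the terminal graph of the induced-$P_4$-free process and showed that it has $\Theta(n)$ edges. Their analysis uses the special structure of trivially perfect graphs. We know of no earlier result on the order of the terminal size even for an induced $C_4$.

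In this paper we study the \emph{induced-$H$-free process} for a general graph $H$ with at least one edge. Let $G_0$ be the empty graph on $[n]$. Set $G_m=G_{m-1}+e_m$ if this graph has no induced copy of $H$, and $G_m=G_{m-1}$ otherwise. We call $G_N$ the terminal graph. Since a rejected edge can later become acceptable, there is a second natural version. In the \emph{saturating} induced-$H$-free process, we repeatedly add a uniformly random non-edge among those that create no induced copy of $H$, until there is none.

The main obstacle is to show that these processes slow down for good. In the $H$-free process, one finds in the early graph many copies of $H$ minus a vertex, and these prevent large degrees in every $H$-free supergraph. No argument of this form can work in the induced setting. If $H$ is not complete, then $K_n$ is a supergraph of the early graph with no induced $H$. Moreover, one new edge can destroy many obstructions, which makes further edges acceptable, and so on. We rule out such a cascade by finding a set of non-edges that protect one another: adding any one of them creates an induced copy of $H$ as long as all the others are absent.

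Our main result is that, for every strictly $2$-balanced $H$, both versions end with all degrees of order $d_H(n)$. The proof is independent of \cite{BK} and \cite{He}, and recovers their degree bounds as a special case. We also show that forests are exactly the graphs $H$ for which the induced-$H$-free process ends with at most $n^{1+o(1)}$ edges.

Several ingredients come from earlier work. The trajectory we follow is that of \cite{BK}; see \cite{BB,Wor} for the general method. Bounding degrees through copies of $H$ minus a vertex goes back to \cite{OT}. Comparison with a slightly denser binomial random graph, combined with the deletion of few edges as in \cite{RR}, is used in \cite{WarCl,He}. In particular, He deletes $O(|U|)$ edges for each potential neighbourhood $U$, as we do. Our closed sets adapt the closures used for zero-one laws \cite{Spe}. The additional ingredients are the protected non-edges and a coupling with independent clocks that tolerates non-monotone decisions.

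Section~\ref{sec:main} states the results, and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:early} describes the graph formed by the first offers. Section~\ref{sec:clocks} compares the process on this graph with independent random variables. Section~\ref{sec:terminal} passes to the terminal graph, and Section~\ref{sec:forests} proves the dichotomy for arbitrary $H$.

\section{Main results}\label{sec:main}

We treat all versions of the process together. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

\begin{definition}\label{def:greedy}
An \emph{$H$-greedy process} starts from the empty graph and receives the offers $e_1,\ldots,e_N$ in a uniformly random order. At step $m$ it accepts or rejects $e_m$, and may then add previously rejected pairs one at a time; the result is $G_m$. Its decisions may depend on the history and on additional randomness independent of the order. They are subject to two rules.
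\begin{enumerate}[label=(G\arabic*)]
\item If $e_m$ lies in no copy of $H$ in $G_{m-1}+e_m$, then $e_m$ is accepted.
\item No addition of an edge creates an induced copy of $H$.
\end{enumerate}
\end{definition}

The induced-$H$-free process and the $H$-free process are both $H$-greedy. So is the saturating process. To see this, draw independent uniformly random pairs, add each one when permitted, and regard the first occurrence of a pair as its offer.

\begin{thm}\label{thm:main}
For every strictly $2$-balanced graph $H$ there are constants $c,C>0$ such that, in any $H$-greedy process, w.h.p.\ all degrees of the terminal graph lie between $c\,d_H(n)$ and $C\,d_H(n)$. In particular, the induced-$H$-free process and its saturating version both end w.h.p.\ with
\[
\Theta\bigl(n^{2-(v_H-2)/(e_H-1)}(\log n)^{1/(e_H-1)}\bigr)
\]
edges.
\end{thm}

\begin{cor}\label{cor:examples}
W.h.p.\ the induced-$C_\ell$-free process ends with $\Theta(n(n\log n)^{1/(\ell-1)})$ edges, for each fixed $\ell\ge4$. For fixed $k,\ell\ge2$, w.h.p.\ the induced-$K_{k,\ell}$-free process ends with
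$\Theta\bigl(n^{2-(k+\ell-2)/(k\ell-1)}(\log n)^{1/(k\ell-1)}\bigr)$ edges.
\end{cor}

Theorem~\ref{thm:main} follows from a stronger statement, in which the later evolution need not be random. Say that $G'$ is \emph{reachable} from $G$ if it can be obtained from $G$ by adding edges one at a time, so that no graph in the sequence contains an induced copy of $H$.

\begin{thm}\label{thm:trap}
Let $H$ be strictly $2$-balanced, fix $0<\gamma<\alpha$, and put $m_0=\lceil n^{2-\alpha+\gamma}\rceil$. There are constants $c,C>0$, depending only on $H$ and $\gamma$, such that the following holds w.h.p.\ in any $H$-greedy process. Every graph reachable from $G_{m_0}$ has all its degrees between $c\,d_H(n)$ and $C\,d_H(n)$.
\end{thm}

Thus the saturating process finds a sparse graph with no induced $H$ in which every added edge creates one. The existence of non-complete graphs with this property, for general $H$, is studied in complementary form in \cite{FHHS,Liu}.

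Our last result applies to every forbidden graph.

\begin{thm}\label{thm:dichotomy}
Let $H$ be a graph with at least one edge, and let $G_N$ be the terminal graph of the induced-$H$-free process.
\begin{enumerate}[label=(\roman*)]
\item If $H$ is a forest, then w.h.p.\ every subgraph of $G_N$ has average degree $O(\log n)$. In particular, $e(G_N)=O(n\log n)$.
\item If $H$ contains a cycle, then w.h.p.\ $e(G_N)\ge\frac14n^{1+1/(2v_H)}$.
\end{enumerate}
\end{thm}

We do not determine the leading constant in Theorem~\ref{thm:main}. We also do not know whether the bound on $e(G_N)$ in Theorem~\ref{thm:dichotomy}(i) can always be improved to $O(n)$, as it can for $P_4$ \cite{LSY}.

The proof of Theorem~\ref{thm:trap} has three steps. First we show that the copies of $H$ among the early offers are arranged locally like a tree. We then show that edges whose neighbourhoods in this structure are disjoint behave almost independently. Finally, we construct the protected non-edges, and find in every large potential neighbourhood a copy of $H$ minus a vertex whose non-edges are all protected.

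\section{Preliminaries}\label{sec:prelim}

We identify a graph with its edge set when convenient. We write $x=y\pm z$ for $|x-y|\le z$, and $x=ye^{\pm z}$ for $ye^{-z}\le x\le ye^z$. Throughout, $n$ is sufficiently large.

We use the following inequalities; see \cite[Chapter 2]{JLR}, in particular Theorem 2.14 and Lemma 2.46 there.

\begin{lemma}[Chernoff bounds]\label{lem:chernoff}
Let $X$ be a sum of independent $[0,1]$-valued variables with $\mathbb EX=\mu$. Then $\Pr(X\le\mu-y)\le e^{-y^2/(2\mu)}$ for $y\ge0$. Moreover, for $y\ge0$ and $k\ge\mu$,
\begin{equation}\label{eq:upper}
\Pr(X\ge\mu+y)\le e^{-y^2/(2\mu+y)},\qquad \Pr(X\ge k)\le(e\mu/k)^k.
\end{equation}
\end{lemma}

\begin{lemma}[Janson's inequalities]\label{lem:janson}
Let $\Gamma$ be a binomial random graph and let $(Z_i)$ be a finite family of non-empty edge sets. Let $X$ count the indices $i$ with $Z_i\subseteq\Gamma$. Put $\mu=\mathbb EX$ and
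\[
\overline\Delta=\sum_{i,i':\,Z_i\cap Z_{i'}\ne\varnothing}\Pr(Z_i\cup Z_{i'}\subseteq\Gamma).
\]
Then $\Pr(X\le\mu-y)\le e^{-y^2/(2\overline\Delta)}$ for $0\le y\le\mu$. Also, the bounds \eqref{eq:upper} hold with $X$ replaced by the largest number of pairwise disjoint sets $Z_i$ contained in $\Gamma$.
\end{lemma}

Until the end of Section~\ref{sec:terminal}, $H$ is strictly $2$-balanced. Put
\[
h=v_H,\qquad r=e_H,\qquad p=n^{-\alpha},\qquad S(J)=n^{v_J}p^{e_J}.
\]
The graph $H$ has two adjacent edges, since otherwise the subgraph $2K_2$ would violate strict balance. Comparing $H$ with these two edges gives $\alpha<1$. We have $S(H)=S(K_2)=n^2p$, and there is a constant $0<\delta\le\min\{\alpha,1-\alpha\}$ such that
\begin{equation}\label{eq:balance}
S(J)\ge n^{2+\delta}p\quad\text{for every other subgraph $J$ of $H$ with $v_J\ge2$.}
\end{equation}
Deleting a vertex of degree $d$ divides $S(H)$ by $np^d$, so $np^d\le1$. Hence $H$ has minimum degree at least two.

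A \emph{link} of a pair $z$ is a graph $A$ with $z\subseteq V(A)$ and $z\notin E(A)$ such that $A+z$ is a copy of $H$. Its \emph{interior} is $V(A)\setminus z$. Every edge of $A$ has an endpoint in the interior. Attaching a link with a new interior to a graph adds $h-2$ vertices and $r-1$ edges, and so does not change $S$. The next two lemmas describe the subgraphs that arise in this way.

\begin{lemma}\label{lem:onelink}
Let $Z$ be a graph, and let $A$ be a link of a pair $z\subseteq V(Z)$ whose interior avoids $V(Z)$. Suppose that $J\subseteq Z\cup A$ contains an interior vertex of $A$ and exactly $k$ vertices of $z$. Obtain $J_0$ from $J$ by deleting the interior of $A$. Then $S(J)/S(J_0)$ is at least $1$, $np$ or $n$ when $k=2$, $1$ or $0$, respectively. If $J$ is a copy of $H$, then $J=A+z$.
\end{lemma}

\begin{proof}
Let $J_1=J\cap A$, so that $S(J)/S(J_0)=S(J_1)/n^k$. If $k=2$, then $pS(J_1)=S(J_1+z)\ge n^2p$. If $k=1$, then $S(J_1)\ge n^2p$, and if $k=0$, then $S(J_1)\ge n$. This proves the first assertion.

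Let $J$ be a copy of $H$. If $V(J)\subseteq V(A)$, then $J=A+z$. Otherwise $J_0$ is a proper subgraph of $J$ with at least $k+1$ vertices. For $k=2,1,0$ we then have $S(J_0)>n^2p$, $S(J_0)\ge n^2p$ and $S(J_0)\ge n$, respectively. Each case gives $S(J)>n^2p$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $Q$ be a copy of $H$ with a vertex $v$. Obtain $Z$ from $Q$ by successively attaching links with new interiors to pairs that avoid $v$. If $J\subseteq Z$ contains $v$ and an edge avoiding $v$, then $S(J)\ge n^2p$, and $S(J)\ge n^{2+\delta}p$ unless $Q\subseteq J$. In particular, $Q$ is the only copy of $H$ in $Z$ that contains $v$.
\end{lemma}

\begin{proof}
Let $J_0=J\cap Q$. Removing the links in reverse order and using Lemma~\ref{lem:onelink} gives $S(J)\ge S(J_0)$. If $J_0$ has at least three vertices, we are done by \eqref{eq:balance}. Otherwise $J_0$ has $k\le1$ vertices other than $v$, and $J$ meets the interior of some link. The first such link is attached to a pair with at most $k$ vertices in $J$. Hence $S(J)\ge n^2p\cdot np$ if $k=1$, and $S(J)\ge n\cdot n$ if $k=0$. Both bounds are at least $n^{2+\delta}p$.
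\end{proof}

\section{The early graph and its local structure}\label{sec:early}

This section concerns only the offers. We first describe the links around one pair, and then those around a large set of vertices.

Fix $0<\varepsilon<\gamma$, and put
\[
L=n^\varepsilon,\qquad \kappa=\frac{2r}{|\mathrm{Aut}(H)|},\qquad D=\kappa L^{r-1}.
\]
In expressions $L^{O(1)}$ the implicit constant depends only on $H$. We take $\varepsilon$ so small that each of the finitely many such expressions below is at most $n^{\delta/2}$.

Let $\Gamma$ consist of the first $\mathrm{Bin}(N,Lp)$ offers, their number being chosen independently of the process. Then $\Gamma$ is a binomial random graph with edge probability $Lp$. Given $\Gamma$, its edges are offered in a uniformly random order.

\subsection{Closed sets and separated edges}

Let $\Gamma'$ be a graph and $X$ a set of vertices. A link $A\subseteq\Gamma'$ of a pair $z\subseteq X$ \emph{leaves} $X$ if $V(A)\not\subseteq X$. It is \emph{free over $X$} if
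\[
V(A)\cap X=z\qquad\text{and}\qquad \Gamma'[X\cup V(A)]=\Gamma'[X]\cup A.
\]
Every set is \emph{$0$-closed} in $\Gamma'$. For $k\ge1$, the set $X$ is \emph{$k$-closed} if, for every link $A$ that leaves $X$, the link is free over $X$ and $X\cup V(A)$ is $(k-1)$-closed. A $k$-closed set is also $(k-1)$-closed.

\begin{lemma}\label{lem:closed}
The following hold in any graph $\Gamma'$.
\begin{enumerate}[label=(\roman*)]
\item If $X$ is $2$-closed and $A,A'$ are distinct links that leave $X$, then $A'$ is free over $X\cup V(A)$.
\item Suppose that $Y$ is obtained from $X$ by successively attaching free links $A_i$ of pairs $z_i$. Then every copy of $H$ in $\Gamma'[Y]$ lies inside $X$, or equals $A_i+z_i$ for some $i$ with $z_i\in\Gamma'$.
\item Let $Y$ be $2$-closed, let $f,f'$ be distinct edges of $\Gamma'[Y]$, and let $A,A'$ be links of $f,f'$ that leave $Y$. Then $A+f$ and $A'+f'$ are edge-disjoint.
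\end{enumerate}
\end{lemma}

\begin{proof}
In (i), both links are free over $X$. If $A'$ does not leave $X\cup V(A)$, then all its edges belong to $A$, so $A'=A$. Hence $A'$ leaves this $1$-closed set and is free over it. Part (ii) follows from Lemma~\ref{lem:onelink} by induction. In (iii), the two links meet $Y$ in different pairs, so they are distinct, and (i) applies.
\end{proof}

\begin{lemma}\label{lem:closure}
There is a constant $K=K(H)$ such that w.h.p.\ the following hold.
\begin{enumerate}[label=(\roman*)]
\item All degrees of $\Gamma$ lie between $Lnp/2$ and $2Lnp$.
\item Every pair $z$ lies in a set $X(z)$ of at most $K$ vertices that is $6$-closed in $\Gamma$.
\item The set $\cC(z)$ of links of $z$ in $\Gamma$ that leave $X(z)$ contains all but at most $K$ of the links of $z$ in $\Gamma$. Its members are pairwise edge-disjoint, and $|\cC(z)|=(1\pm L^{-1/3})D$.
\end{enumerate}
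\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:chernoff}. For (ii), start with $X=z$. If $X$ is not $6$-closed, we can attach at most six links in succession, each leaving the current set, so that all but the last are free. Let $A$ be the last one, a link of $z'$, and let $Y$ be the set before it is attached.

Suppose that the interior of $A$ meets $Y$. Then $J=(A+z')[V(A)\cap Y]$ is a proper subgraph of $A+z'$ with at least three vertices. The new vertices of $A$ and the edges of $A$ incident to them contribute a factor
\begin{equation}\label{eq:gain}
n^{h-v_J}p^{r-e_J}=S(H)/S(J)\le n^{-\delta}.
\end{equation}
If the interior avoids $Y$, then there is an additional new edge, which contributes a factor $p\le n^{-\delta}$. In either case we have added $x\le6h$ vertices and found $y\le6r$ new edges with $n^x(Lp)^y\le L^{6r}n^{-\delta}\le n^{-\delta/2}$.

Repeat this operation. The expected number of subgraphs that can result from $\lceil6/\delta\rceil$ rounds, over all $z$, is $O(n^2\cdot n^{-3})$. So w.h.p.\ the procedure stops earlier for every $z$, proving (ii).

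A bounded set contains boundedly many links. After increasing $K$, this and Lemma~\ref{lem:closed}(i) give all of (iii) except the estimate. The expected number of links of $z$ is $\mu=(1+O(1/n))D$. Two distinct copies of $H$ that share $z$ and another edge intersect in a proper subgraph with at least three vertices. Thus \eqref{eq:gain} gives $\overline\Delta\le\mu(1+L^{O(1)}n^{-\delta})\le2\mu$. Apply both parts of Lemma~\ref{lem:janson} with $y=L^{-1/2}\mu$. Since $D\ge\kappa L^2$, the estimate fails with probability $e^{-\Omega(L)}$, and a union bound finishes the proof.
\end{proof}

The next definition singles out the sets of edges that will behave independently.

\begin{definition}
An edge of $\Gamma$ is \emph{regular} if every copy of $H$ in $\Gamma$ that contains it is an induced subgraph of $\Gamma$. For $B\subseteq\Gamma$ and $f\in\Gamma-B$, let $N_B(f)$ consist of $f$ and the edges of all links of $f$ in $\Gamma-B$. For $F\subseteq\Gamma-B$, the pair $(F,B)$ is \emph{separated} if the sets $N_B(f)$, $f\in F$, are pairwise disjoint.
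\end{definition}

For $A\in\cC(z)$ and a non-edge $w$ of $A+z$, let $\cC(A,w)$ be the set of links in $\cC(w)$ that leave $X(z)\cup V(A)$. Only boundedly many links are excluded, so $|\cC(A,w)|\ge D/2$.

\begin{lemma}\label{lem:generations}
Assume the conclusions of Lemma~\ref{lem:closure}, and let $z$ be a pair.
\begin{enumerate}[label=(\roman*)]
\item If $A\in\cC(z)$, then every edge of $A$ is regular, and no non-edge of $A+z$ belongs to $\Gamma$.
\item If $z\in\Gamma$ and $F$ is the set of edges of the links in $\cC(z)$, then $(F,\{z\})$ is separated.
\item If $z\notin\Gamma$, then the links listed in $\cC(z)$ and in all the sets $\cC(A,w)$ are distinct and pairwise edge-disjoint. If $F$ is the set of their edges, then $(F,\varnothing)$ is separated.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X=X(z)$. The assertion about non-edges in (i) holds because $A$ is free over $X$. By Lemma~\ref{lem:closed}(ii), a copy of $H$ in $\Gamma$ through $f\in A$ either equals $A+z$ or is formed by a link of $f$ that leaves $X\cup V(A)$. Such a link is free. In both cases the copy is induced in $\Gamma$.

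For (ii), take distinct edges $f\in A_1$ and $f'\in A_2$, where $A_1,A_2\in\cC(z)$ may coincide. By Lemma~\ref{lem:closed}(i), the set $Y=X\cup V(A_1)\cup V(A_2)$ is obtained by attaching free links, so it is $2$-closed. By Lemma~\ref{lem:closed}(ii), every link of $f$ or $f'$ that avoids $z$ leaves $Y$. Now apply Lemma~\ref{lem:closed}(iii).

For (iii), let $A_i'\in\cC(A_i,w_i)$ for $i=1,2$. If $A_1\ne A_2$, then $A_i'$ and $A_{3-i}$ meet $X\cup V(A_i)$ in different pairs. Lemma~\ref{lem:closed}(i) therefore shows that $A_1'$ and $A_2'$ are both free over $X\cup V(A_1)\cup V(A_2)$, which is also true if $A_1=A_2$. In particular, $A_i'$ determines $w_i$, and hence $A_i$. Applying Lemma~\ref{lem:closed}(i) once more, we see that any two of the listed links, together with their parents, can be attached freely to $X$.

This proves edge-disjointness. It also places any two edges of $F$ in a $2$-closed set $Y$ obtained by attaching at most four free links of pairs outside $\Gamma$. Every copy of $H$ in $\Gamma[Y]$ lies inside $X$, so all links of the two edges leave $Y$. Again Lemma~\ref{lem:closed}(iii) applies.
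\end{proof}

\subsection{Seeds in a potential neighbourhood}

Fix a vertex $a$ of $H$ and let $d$ be its degree, so that $2\le d\le r-1$. Consider $v\in[n]$ and $U\subseteq[n]\setminus\{v\}$, where $u=|U|$ satisfies
\begin{equation}\label{eq:range}
np\le u\le2Lnp.
\end{equation}
For a graph $Z$ avoiding $v$, let $Z^+$ be obtained by joining $v$ to $V(Z)\cap U$. A \emph{seed} for $(v,U)$ is a graph $\phi$ such that $\phi^+$ is a copy of $H$ with $v$ in the role of $a$. The expected number of seeds in $\Gamma$ is at most
\[
M=u^dn^{h-1-d}(Lp)^{r-d}=u\Bigl(\frac u{np}\Bigr)^{d-1}L^{r-d},
\]
and $uL\le M\le u(2L)^{r-1}$.

\begin{pro}\label{pro:seeds}
There are constants $c_1,C_1>0$ such that w.h.p.\ the following holds for all $(v,U)$ satisfying \eqref{eq:range}. There are a set $B\subseteq\Gamma$ with $|B|\le C_1u$ and a family $\mathcal S$ of at least $c_1M$ seeds in $\Gamma-B$ with these properties.
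\begin{enumerate}[label=(\roman*)]
\item Each non-edge $z$ of each $\phi\in\mathcal S$ lies outside $\Gamma$, and has a set $\cC_\phi(z)\subseteq\cC(z)$ of at least $c_1D$ links in $\Gamma-B$.
\item All these seeds and links are pairwise edge-disjoint. If $F$ is the set of their edges, then $(F,B)$ is separated.
\end{enumerate}
\end{pro}

\begin{proof}
A \emph{sprout} is a graph obtained from a seed by successively attaching links to pairs of existing vertices, where the interiors are new and avoid $U\cup\{v\}$. A \emph{defect} is a graph of one of the following forms.
\begin{enumerate}[label=(D\arabic*)]
\item A sprout with at most four links, with one further edge between its vertices.
\item A sprout $Z$ with at most three links, together with a link of a pair in $V(Z)$ that has a vertex outside $V(Z)$ and an interior vertex in $V(Z)\cup U\cup\{v\}$.
\item The union of two sprouts $Z,Z'$ that have distinct seeds, have at most two links each, and share an edge.
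\end{enumerate}

\emph{Removing the defects.} The expected number of sprouts with at most four links is at most $uL^{O(1)}$. We claim that completing a given sprout $Z$ to a defect contributes a further factor of at most $L^{O(1)}n^{-\delta}$. For (D1) the factor is $O(Lp)$. For (D2) use \eqref{eq:gain} if the interior meets $V(Z)$, and the bound $(u+1)/n\le3Lp$ otherwise.

For (D3), put $J=Z\cap Z'$. There are boundedly many overlap patterns, and each new vertex in $U$ has at most $2Lnp$ choices. The factor is therefore at most
\[
L^{O(1)}\frac{S(Z'^+)}{S(J^+)}=L^{O(1)}\frac{n^2p}{S(J^+)}.
\]
The graph $J$ cannot contain the seed of $Z'$, since otherwise $Z^+$ would contain two copies of $H$ through $v$, contrary to Lemma~\ref{lem:tree}. The same lemma, applied to $Z'^+$, now gives $S(J^+)\ge n^{2+\delta}p$. This proves the claim.

Thus the expected number of defects is at most $un^{-\delta/2}$. By Lemma~\ref{lem:janson}, the probability that $\Gamma$ contains $\lceil8u/\delta\rceil$ edge-disjoint defects is at most $n^{-4u}$. The probability that it contains $8M$ edge-disjoint seeds is at most $e^{-8M}$. There are at most $n^{u+1}$ choices of $(v,U)$ with $|U|=u$, so w.h.p.\ neither event occurs for any choice.

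Let $B$ be the set of edges in a maximal edge-disjoint family of defects in $\Gamma$. Then $|B|\le C_1u$ for a constant $C_1$, and $\Gamma'=\Gamma-B$ contains no defect. By (D3), the seeds in $\Gamma'$ are edge-disjoint, so there are at most $8M$ of them.

\emph{Many seeds remain.} Let $j$ be the number of non-edges of $H-a$. Obtain a graph $P$ from $H-a$ by attaching one link with a new interior to each non-edge. For the moment, let $B$ be any fixed set of at most $C_1u$ pairs. Consider the injections $V(P)\to[n]\setminus\{v\}$ that map precisely the neighbours of $a$ into $U$, and whose images contain no pair of $B$. The last condition excludes a fraction $O(|B|/u^2)=o(1)$ of the injections. Hence the expected number that embed $P$ in $\Gamma$ is
\[
\mu=(1-o(1))ML^{(r-1)j}=\Theta(MD^j).
\]
In Lemma~\ref{lem:janson} we have $\overline\Delta=O(\mu^2/\min_J\mu_J)$. Here $J$ ranges over the subgraphs of $P$ with at least one edge, and if $J$ contains $k$ neighbours of $a$, then
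\[
\mu_J=u^kn^{v_J-k}(Lp)^{e_J}=\frac{S(J^+)}n\Bigl(\frac u{np}\Bigr)^kL^{e_J},
\]
where $J^+$ is $J$ together with $a$ and these $k$ edges. If $J\supseteq H-a$, Lemma~\ref{lem:tree} gives $\mu_J\ge M$. Otherwise it gives $\mu_J\ge n^{1+\delta}p\ge M$. So there are at least $\mu/2$ embeddings, except with probability $e^{-\Omega(M)}$. Since $M\ge uL$, we may take a union bound over the $n^{O(u)}$ choices of $(v,U,B)$ for each $u$. In particular, the conclusion holds for the set $B$ constructed above.

Each of these embeddings extends a seed $\phi\subseteq\Gamma'$ whose vertex set contains no pair of $B$. A given seed arises from $O(\prod_zD_z)$ embeddings, where $z$ runs over its non-edges and $D_z\le2D$ is the number of links of $z$ in $\Gamma'$. There are at most $8M$ seeds and $\Omega(MD^j)$ embeddings. Hence, for a small constant $c_1$, at least $c_1M$ of these seeds have $D_z\ge2c_1D$ for every $z$.

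Let $\mathcal S$ be this family, and let $\cC_\phi(z)$ consist of the links in $\cC(z)$ that lie in $\Gamma'$. A non-edge of $\phi\in\mathcal S$ lies neither in $B$ nor, by (D1), in $\Gamma'$. This proves (i).

\emph{Separation.} By (D1) and (D2), the set $V(\phi)$ is $4$-closed in $\Gamma'$, and successively attaching at most four leaving links to $\phi$ produces a sprout. As $\phi$ has only $h-1$ vertices, every link in $\cC_\phi(z)$ leaves $V(\phi)$. By Lemma~\ref{lem:closed}(i), the links chosen for $\phi$ are edge-disjoint from one another and from $\phi$.

Any two edges belonging to $\phi$ or to these links lie in a $2$-closed set $Y$ obtained by attaching at most two of the links. By Lemma~\ref{lem:closed}(ii), $\Gamma'[Y]$ contains no copy of $H$. Thus all links of the two edges in $\Gamma'$ leave $Y$, and their sets $N_B$ are disjoint by Lemma~\ref{lem:closed}(iii). The same argument shows that, for such an edge $f$, each edge of $N_B(f)$ lies in a sprout in $\Gamma'$ with seed $\phi$ and at most two links. By (D3), the sets belonging to different seeds are also disjoint.
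\end{proof}

\section{From independent clocks to the original process}\label{sec:clocks}

We now run an $H$-greedy process through the edges of $\Gamma$. The aim is to show that, on a separated set, the accepted edges almost contain a binomial random subset of the expected density.

Condition on $\Gamma$, assuming the conclusions of Lemma~\ref{lem:closure} and Proposition~\ref{pro:seeds}, and on the additional randomness of the process. Give the edges of $\Gamma$ independent exponential \emph{birth times} with mean $L$, and offer each edge at its birth. Any additions of rejected pairs that follow an offer take place at the same time. Let $G(s)\subseteq\Gamma$ be the graph after all additions up to and including time $s$.

An edge of $\Gamma$ is \emph{open} at time $s$ if it is not yet born and none of its links is contained in $G(s)$. An edge that has ceased to be open never becomes open again. We use the rules of the process through the following two facts.
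\begin{enumerate}[label=(O\arabic*)]
\item An edge that is open just before its birth is accepted.
\item A regular edge that is not open just before its birth never belongs to $G(s)$.
\end{enumerate}
The first is (G1). The second follows from (G2), since adding the edge would complete a copy of $H$ that is induced even in $\Gamma$.

\subsection{The trajectory and the coupling}

Define functions of $s\ge0$ by
\[
t(0)=0,\qquad t'=q=e^{-\kappa t^{r-1}},\qquad \lambda=-q'/q=\kappa(r-1)t^{r-2}q.
\]
We expect an edge to be open with probability about $q(s)$ and present with probability about $t(s)/L$. Both $\lambda$ and $\lambda'$ are bounded. Put $\zeta=1/(100r)$, and define $\theta$ by $q(\theta)=L^{-\zeta}$. Then
\[
t_*:=t(\theta)=\Bigl(\frac{\zeta\varepsilon\log n}{\kappa}\Bigr)^{1/(r-1)},\qquad \theta\le t_*L^\zeta\le L^{2\zeta}.
\]
In particular, $npt_*$ is a constant multiple of $d_H(n)$. Our error function is the increasing function $\omega(s)=L^{-1/4}(1+s)q(s)^{-4r}$. On $[0,\theta]$ it satisfies
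\begin{equation}\label{eq:omega}
L^{-1/4}\le\omega\le L^{-1/5},\qquad L^{-1/4}+4r\lambda\omega\le\omega'=O(\omega).
\end{equation}

For $x\in\Gamma\setminus G(s)$, let $Y_x(s)$ be the number of links in $\cC(x)$ that have one open edge and all other edges in $G(s)$. Define the stopping time
\[
T=\inf\bigl\{s:\ |Y_x(s)/L-\lambda(s)|>\omega'(s)\text{ for some }x\in\Gamma\setminus G(s)\bigr\}.
\]

Given a separated pair $(F,B)$, we construct the process in a particular way. While $f\in F$ is open, list its \emph{triggers} in the following order.
\begin{enumerate}[label=(T\arabic*)]
\item The open edges of those links counted by $Y_f$ that avoid $B$.
\item All other unborn edges lying in a link of $f$ in $\Gamma-B$ that is not in $\cC(f)$.
\end{enumerate}
There are at most $Kr$ triggers of type (T2). By separation, different edges of $F$ have disjoint lists, and no trigger belongs to $F$.

For each $f\in F$, take an exponential variable $\tau_f$ with mean $L$ and a Poisson process $\Pi_f$ of unit intensity on $(0,\infty)^2$, all independent. We call $(\tau_f,\Pi_f)$ the \emph{clocks} of $f$, and use them only while $f$ is open. During that period, $f$ is born if time $\tau_f$ is reached. A point $(s,y)$ of $\Pi_f$ with $(i-1)/L<y\le i/L$ causes the birth of the $i$th trigger of $f$ just before time $s$, if there is one.

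Any unborn edge not currently governed in this way is governed by its own auxiliary Poisson process of rate $1/L$. At all times each unborn edge is born at rate $1/L$, and no two births coincide. The construction therefore has the correct law. Below we use different constructions for different pairs $(F,B)$, but take union bounds only over events defined by the process itself.

Put $\lambda^+=\lambda+2\omega'$ and $\lambda^-=\max\{\lambda-2\omega',0\}$. Let $\rho_f^\pm$ be the first time $s$ at which $\Pi_f$ has a point $(s,y)$ with $y\le\lambda^\pm(s)$. Define the events
\[
O_f^\pm(s)=\{\min(\tau_f,\rho_f^\pm)>s\},\qquad I_f^\pm(s)=\{\tau_f\le s,\ \tau_f<\rho_f^\pm\}.
\]
They depend only on the clocks of $f$. We have $\int_0^s|\lambda^\pm-\lambda|\le2\omega(s)$ and $s/L\le\omega(s)$. Hence, for either superscript $\sigma\in\{+,-\}$ and $s\le\theta$,
\begin{equation}\label{eq:ideal}
\Pr(O_f^\sigma(s))=q(s)e^{\pm3\omega(s)},\qquad \Pr(I_f^\sigma(s))=\frac{t(s)}Le^{\pm3\omega(s)}.
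\end{equation}
The second estimate follows by integrating the first.

Say that $f\in F$ is \emph{lost} at time $\beta$ if it is open just before $\beta$, is not born at $\beta$, and has a link in $G(\beta)$ that contains an edge of $B$.

\begin{lemma}\label{lem:coupling}
Let $f\in F$ and $s\le\min\{T,\theta\}$.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $f$ has not been lost by time $s$. Then $O_f^+(s)$ implies that $f$ is open at time $s$, and $I_f^+(s)$ implies that $f\in G(s)$.
\item Suppose that $|B|\le1$. If $f$ is open at time $s$, then $O_f^-(s)$ holds. If $f$ is regular and $f\in G(s)$, then $f$ was born at time $\tau_f$ and $I_f^-(s)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Before $T$, an open edge $f$ has at most $L(\lambda+\omega')+Kr\le L\lambda^+$ triggers. Suppose that $f$ ceases to be open at a time $\beta\le s$ without being lost. If it is born then, we have $\beta=\tau_f$, and it is accepted by (O1).

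Otherwise a link of $f$ avoiding $B$ is completed at time $\beta$. If this link is outside $\cC(f)$, each of its edges was a trigger when it was born. If it is in $\cC(f)$, its edges are regular by Lemma~\ref{lem:generations}(i). By (O2), its last edge was then born at time $\beta$ as a trigger of type (T1). In both cases $\rho_f^+\le\beta$. This proves (i).

For (ii), the links in $\cC(f)$ are edge-disjoint, so at most one of them meets $B$. Before $T$ there are therefore at least $L\lambda^-$ triggers of type (T1). If $f$ is open just before $\rho_f^-\le s$, one of them is born at time $\rho_f^-$. It is accepted by (O1) and completes a link of $f$. Thus $f$ cannot be open at time $\min(\tau_f,\rho_f^-)$ if this is at most $s$. This gives the first assertion, and the second follows from (O2).
\end{proof}

\subsection{Stability up to time $\theta$}

The coupling is valid as long as the variables $Y_x$ follow their trajectory. It also shows that they continue to do so.

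\begin{lemma}\label{lem:tracking}
W.h.p.\ $T>\theta$.
\end{lemma}

\begin{proof}
Fix $x\in\Gamma$. Use the construction with $B=\{x\}$ and with $F$ the set of edges of the links in $\cC(x)$, as permitted by Lemma~\ref{lem:generations}(ii). Let $Y^\pm(s)$ count the links in $\cC(x)$ in which one edge $f$ satisfies $O_f^\pm(s)$ and every other edge $g$ satisfies $I_g^\pm(s)$. If $x\notin G(s)$, no edge has been lost by time $s$. All edges of $F$ are regular, so Lemma~\ref{lem:coupling} gives
\[
Y^+(s)\le Y_x(s)\le Y^-(s)\qquad\text{if $s\le\min\{T,\theta\}$ and $x\notin G(s)$.}
\]
Each of $Y^+(s)$ and $Y^-(s)$ is binomial. By \eqref{eq:omega} and \eqref{eq:ideal}, its mean is
\[
(1\pm L^{-1/3})D(r-1)(t/L)^{r-2}q\,e^{\pm3(r-1)\omega}=L\lambda(1\pm3r\omega).
\]
This is $O(L)$. By Lemma~\ref{lem:chernoff}, with probability $1-e^{-\Omega(L^{1/3})}$ both variables are within $L^{2/3}$ of their means at all multiples of $1/D$ in $[0,\theta]$.

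Each interval between consecutive multiples contains $O(1)$ of the times $\tau_f,\rho_f^\pm$ in expectation. With the same probability bound, none contains more than $L^{1/2}$. Each such time changes $Y^\pm$ by at most one. Since $\lambda'$ is bounded and $\omega$ is increasing, we obtain, for all $s\le\theta$,
\[
|Y^\pm(s)/L-\lambda(s)|\le3r\lambda(s)\omega(s)+2L^{-1/3}\le\tfrac34\omega'(s).
\]
By a union bound, w.h.p.\ $|Y_x(s)/L-\lambda(s)|\le\frac34\omega'(s)$ for all $s\le\min\{T,\theta\}$ and all $x\in\Gamma\setminus G(s)$. If $T\le\theta$, right-continuity would give a deviation of at least $\omega'(T)$ at time $T$, a contradiction.
\end{proof}

We next bound the losses that one edge can cause. For $b\in\Gamma$, consider all pairs $(A,f)$, where $A$ is a link of $b$ in $\Gamma$ and $f\in A$, with the following property. The graph $A+b-f$ is completed at some time $\beta\le\theta$, and $f$ is open just before $\beta$ and is not born at $\beta$. Let $W_b$ be the sum of $1/q(\beta)$ over these pairs.

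\begin{lemma}\label{lem:weights}
There is a constant $C_2$ such that the event
\[
\mathcal E=\{T>\theta\}\cap\{W_b\le C_2Lt_*^{r-2}\text{ for all }b\in\Gamma\}
\]
holds w.h.p.
\end{lemma}

\begin{proof}
Fix $b$, use the construction from the preceding proof with $x=b$, and work on $\{T>\theta\}$. The links outside $\cC(b)$ contribute $O(L^\zeta)$ to $W_b$. Now let $A\in\cC(b)$.

If $A-f$ is present before time $\beta$, then $\beta$ is the time at which $b$ is added, and $A$ is counted by $Y_b$ just before $\beta$. The total contribution of these pairs is at most
\[
L\,\frac{\lambda(\beta)+\omega'(\beta)}{q(\beta)}=O(Lt_*^{r-2}).
\]
In the remaining case, Lemma~\ref{lem:coupling}(ii) shows that
\begin{equation}\label{eq:case2}
I_g^-(\theta)\text{ holds for all }g\in A-f,\qquad
\min(\tau_f,\rho_f^-)\ge\beta=\max_{g\in A-f}\tau_g.
\end{equation}
Let $\Xi_A$ be the sum of $1/q(\max_{g\in A-f}\tau_g)$ over the edges $f\in A$ whose clocks, together with those of $A-f$, satisfy \eqref{eq:case2}. The variables $\Xi_A$ are independent and at most $rL^\zeta$.

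Conditioning first on the clocks of $A-f$ and using \eqref{eq:ideal}, we find $\mathbb E\Xi_A\le r(t_*/L)^{r-2}$. By Lemma~\ref{lem:chernoff}, $\sum_A\Xi_A\le4r\kappa Lt_*^{r-2}$ except with probability $e^{-\Omega(L^{1-\zeta})}$. A union bound over $b$ and Lemma~\ref{lem:tracking} complete the proof.
\end{proof}

\subsection{Transfer from lucky edges to accepted edges}

Call $f\in F$ \emph{lucky} if $I_f^+(\theta)$ holds, and let $F^*$ be the set of lucky edges. By \eqref{eq:ideal}, the edges of $F$ are lucky independently, each with probability at least $t_*/(2L)$.

\begin{pro}\label{pro:transfer}
Let $(F,B)$ be separated. If $B=\varnothing$, then $F^*\subseteq G(\theta)$ on $\mathcal E$. In general, for $k\ge8C_2|B|t_*^{r-1}$,
\[
\Pr\bigl(\mathcal E\cap\{|F^*\setminus G(\theta)|>k\}\bigr)\le e^{-k}.
\]
\end{pro}

\begin{proof}
By Lemma~\ref{lem:coupling}(i), on $\mathcal E$ every edge of $F^*\setminus G(\theta)$ has been lost by time $\theta$. This proves the first assertion.

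If $f$ is lost at time $\beta_f$, its clocks are not used after $\beta_f$. Condition on the whole run of the process and on the clocks of each edge up to the time it ceases to be open. This determines $\mathcal E$, the lost edges and the times $\beta_f$. The unused parts of the clocks remain independent, with their memoryless laws. Thus the edges lost by time $\theta$ are conditionally independent in being lucky. Since $\lambda^+\ge\lambda$, the probability for $f$ is at most
\[
\frac1L\int_{\beta_f}^\theta\exp\Bigl(-\int_{\beta_f}^s\lambda\Bigr)ds
=\frac1L\int_{\beta_f}^\theta\frac{q(s)}{q(\beta_f)}\,ds\le\frac{t_*}{Lq(\beta_f)}.
\]
Each such edge contributes $1/q(\beta_f)$ to $W_b$ for some $b\in B$. On $\mathcal E$, these probabilities therefore sum to at most $C_2|B|t_*^{r-1}$. Now apply \eqref{eq:upper}.
\end{proof}

\section{From protected pairs to the terminal graph}\label{sec:terminal}

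It remains to establish three properties of $G(\theta)$. It has large minimum degree, most of its non-edges can never be added, and these non-edges rule out every large neighbourhood. We keep the conditioning of Section~\ref{sec:clocks}.

\subsection{The minimum degree}

\begin{lemma}\label{lem:mindeg}
W.h.p.\ $G(\theta)$ has minimum degree at least $npt_*/10$.
\end{lemma}

\begin{proof}
Every set $N_\varnothing(f)$ has at most $2rD$ edges, and $g\in N_\varnothing(f)$ if and only if $f\in N_\varnothing(g)$. Hence each such set meets at most $(2rD)^2$ others. By greedy colouring, the edges of $\Gamma$ at a vertex $v$ can be partitioned into $O(D^2)$ classes $F$ with $(F,\varnothing)$ separated.

The classes with fewer than $L\log^2n$ edges contain at most $L^{O(1)}=o(np)$ edges in total. In each other class, Lemma~\ref{lem:chernoff} gives at least $|F|t_*/(4L)$ lucky edges, except with probability $e^{-\Omega(\log^2n)}$. On $\mathcal E$ these belong to $G(\theta)$, by Proposition~\ref{pro:transfer}. Since $v$ has degree at least $Lnp/2$ in $\Gamma$, a union bound over vertices and classes proves the lemma.
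\end{proof}

\subsection{Protected pairs}

Put $\xi=2^{-r}\zeta\varepsilon/16$ and $K_1=\lceil3/\xi\rceil$.

\begin{definition}
A pair $z\notin\Gamma$ is \emph{protected} if at least $K_1$ links in $\cC(z)$ are contained in $G(\theta)$.
\end{definition}

\begin{pro}\label{pro:protected}
W.h.p.\ every protected pair $z$ has a link $A\subseteq G(\theta)$ such that all non-edges of $A+z$ are protected. Consequently, w.h.p.\ no graph reachable from $G(\theta)$ has a protected pair as an edge.
\end{pro}

\begin{proof}
Fix $z\notin\Gamma$, and use the construction for the separated pair $(F,\varnothing)$ of Lemma~\ref{lem:generations}(iii). Call $A\in\cC(z)$ \emph{weak} if both of the following hold.
\begin{enumerate}[label=(\alph*)]
\item The event $I_f^-(\theta)$ holds for every $f\in A$.
\item For some non-edge $w$ of $A+z$, fewer than $K_1$ links in $\cC(A,w)$ consist entirely of lucky edges.
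\end{enumerate}
On $\mathcal E$, every $A\in\cC(z)$ contained in $G(\theta)$ satisfies (a), by Lemmas~\ref{lem:generations}(i) and \ref{lem:coupling}(ii). The non-edges of $A+z$ lie outside $\Gamma$. If one of them is unprotected, then (b) holds by Proposition~\ref{pro:transfer}. It therefore suffices to show that fewer than $K_1$ links are weak.

The number of links in $\cC(A,w)$ consisting of lucky edges is binomial, with mean at least
\[
\frac D2\Bigl(\frac{t_*}{2L}\Bigr)^{r-1}=2^{-r}\zeta\varepsilon\log n=16\xi\log n.
\]
By Lemma~\ref{lem:chernoff}, it is less than $K_1$ with probability at most $n^{-2\xi}$. Conditions (a) and (b) depend on disjoint sets of clocks. Hence the expected number of weak links is at most
\[
2D\Bigl(\frac{2t_*}L\Bigr)^{r-1}h^2n^{-2\xi}\le n^{-\xi}.
\]
Different links are weak independently, so the probability that at least $K_1$ are weak is at most $n^{-\xi K_1}\le n^{-3}$. A union bound over $z$ proves the first assertion.

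For the second, no protected pair is an edge of $G(\theta)$. In any sequence of additions, consider the first protected pair $z$ to be added, and let $A$ be its link from the first assertion. All edges of $A$ are present and all non-edges of $A+z$ are still absent. Thus adding $z$ creates an induced copy of $H$.
\end{proof}

\subsection{The maximum degree}

\begin{pro}\label{pro:obstruction}
There is a constant $C_3\ge1$ such that w.h.p.\ the following holds. For every $(v,U)$ with $v\notin U$ and $C_3npt_*\le|U|\le2Lnp$, the graph $G(\theta)$ contains a seed for $(v,U)$ all of whose non-edges are protected.
\end{pro}

\begin{proof}
Fix $(v,U)$, put $u=|U|$, and take $\mathcal S$, $F$ and $B$ from Proposition~\ref{pro:seeds}. Call $\phi\in\mathcal S$ \emph{successful} if all its edges are lucky and, for each of its non-edges $z$, at least $K_1$ links in $\cC_\phi(z)$ consist of lucky edges.

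The number of such links of $z$ is binomial with mean at least $c_1D(t_*/(2L))^{r-1}$, which tends to infinity. By edge-disjointness, the seeds are successful independently, each with probability at least $\frac12(t_*/(2L))^{r-d}$. Since $d\ge2$, the expected number of successful seeds is at least
\[
\frac{c_1M}2\Bigl(\frac{t_*}{2L}\Bigr)^{r-d}
\ge c_12^{-r}u\Bigl(\frac u{np}\Bigr)^{d-1}t_*^{r-d}
\ge c_12^{-r}C_3\,ut_*^{r-1}=:\nu.
\]
The constants $c_1,C_1,C_2$ do not depend on $C_3$, and $t_*^{r-1}$ is a constant multiple of $\log n$. We may therefore choose $C_3$ so large that
\[
\nu/4\ge8C_1C_2ut_*^{r-1}\qquad\text{and}\qquad \nu/8\ge2u\log n.
\]
Apply Lemma~\ref{lem:chernoff} and Proposition~\ref{pro:transfer}. On $\mathcal E$, apart from an event of probability at most $e^{-\nu/8}+e^{-\nu/4}\le2n^{-2u}$, there are at least $\nu/2$ successful seeds, and at most $\nu/4$ lucky edges are missing from $G(\theta)$.

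Each missing edge belongs to only one seed or to one of its chosen links. So for some successful seed, all lucky edges in it and in its links are present. This seed lies in $G(\theta)$, and its non-edges are protected. Finally, $\sum_u n^{u+1}\cdot2n^{-2u}=o(1)$, where the sum is over the stated range of $u$.
\end{proof}

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{thm:trap}]
Assume the conclusions of Lemma~\ref{lem:mindeg} and Propositions~\ref{pro:protected} and \ref{pro:obstruction}. Since $\varepsilon<\gamma$, Lemma~\ref{lem:closure}(i) gives $e(\Gamma)\le Lpn^2\le m_0$. By (G2), $G_{m_0}$ is reachable from $G(\theta)$. It thus suffices to consider graphs reachable from $G(\theta)$. They all have minimum degree at least $npt_*/10$.

Put $u_0=\lceil C_3npt_*\rceil$. Suppose that some permitted sequence of additions, starting from $G(\theta)$, contains a graph in which a vertex $v$ has degree at least $u_0$. Let $G'$ be the first such graph and let $U$ be the neighbourhood of $v$ in $G'$. Either $|U|=u_0$ or $G'=G(\theta)\subseteq\Gamma$, so $u_0\le|U|\le2Lnp$.

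Proposition~\ref{pro:obstruction} gives a seed $\phi\subseteq G(\theta)$ for $(v,U)$ whose non-edges are protected. By Proposition~\ref{pro:protected}, $\phi$ is an induced subgraph of $G'$. The neighbours of $v$ in $\phi$ are exactly the vertices of $V(\phi)\cap U$. Hence $\phi^+$ is an induced copy of $H$ in $G'$, a contradiction.

All degrees therefore lie between $npt_*/10$ and $u_0$, and both bounds have order $d_H(n)$.
\end{proof}

\begin{proof}[\bfseries\upshape Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:examples}]
Apply Theorem~\ref{thm:trap} with $\gamma=\alpha/2$. By (G2), the terminal graph is reachable from $G_{m_0}$. The corollary follows by substituting the values of $v_H$ and $e_H$.
\end{proof}

\section{Forests and graphs containing a cycle}\label{sec:forests}

In this section $H$ is any graph with at least one edge, and each pair is offered only once. We generate the order from independent uniform labels in $[0,1]$.

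For vertex sets $A,B$, let $e_G(A,B)$ count the pairs $(x,y)\in A\times B$ with $xy\in G$. A graph is \emph{$(c,k)$-sparse} if $e_G(A,B)\le(1-c)|A||B|$ whenever $|A|,|B|\ge k$. We use a theorem of Fox, Nenadov and Pham \cite[Theorem 1.7]{FNP}.

\begin{lemma}\label{lem:fnp}
For every tree $T$ and every $c>0$ there is $C>1$ such that, for all $k$ and $n$, every $(c,k)$-sparse graph with $n$ vertices and at least $Ckn$ edges contains an induced copy of $T$.
\end{lemma}

The offers together form a complete graph, which is not sparse. We therefore apply the lemma twice, once after each half of the offers.

\begin{proof}[\bfseries\upshape Proof of Theorem~\ref{thm:dichotomy}]
(i) Choose a tree $T$ containing $H$ as an induced subgraph, and let $C$ be given by Lemma~\ref{lem:fnp} with $c=1/4$. Let $R_1$ and $R_2$ consist of the pairs with labels at most $1/2$ and greater than $1/2$, respectively. Each is a binomial random graph with edge probability $1/2$. By Lemma~\ref{lem:chernoff} and a union bound, there is $k=O(\log n)$ such that w.h.p.\ both are $(0.4,k)$-sparse.

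Let $G'\subseteq R_1$ be the graph of the process after all of $R_1$ has been offered. Its induced subgraphs are $(1/4,k)$-sparse and have no induced $T$. So every non-empty vertex set $X$ spans fewer than $Ck|X|$ edges of $G'$. For $|A|,|B|\ge30Ck$ this gives
\[
e_{G'}(A,B)\le2Ck(|A|+|B|)\le0.15|A||B|.
\]
As $G_N\subseteq G'\cup R_2$, the graph $G_N$ is $(1/4,30Ck)$-sparse. Applying Lemma~\ref{lem:fnp} to its induced subgraphs, we see that every $X$ spans at most $30C^2k|X|$ edges of $G_N$.

(ii) Put $h=v_H$ and $c=1/(2h)$. Let $R\subseteq R'$ consist of the pairs with labels at most $1/(n\log n)$ and at most $n^{c-1}$, respectively. Standard first and second moment estimates, together with Lemma~\ref{lem:chernoff}, give the following w.h.p.
\begin{enumerate}[label=(\alph*)]
\item The graph $R$ is a forest, and each tree on at most $h$ vertices occurs as at least $n^{2/3}$ of its components.
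\item The graph $R'$ has at least $n^{1+c}/3$ edges and maximum degree at most $2n^c$.
\item The graph $R'$ has at most $n^{0.6}$ connected unicyclic subgraphs with at most $h$ vertices. (Their expected number is $O(n^{ch})=O(n^{1/2})$.)
\end{enumerate}
Since $H$ contains a cycle, all of $R$ is accepted. Write $H$ as the disjoint union of $H_1$ and $H_2$, where $H_2$ consists of the tree components. Suppose that $f\in R'$ is rejected when the current graph is $G$. Then $R\subseteq G\subseteq R'$, and $f$ is an edge of an induced copy of $H$ in $G+f$.

Suppose that $f$ lies in the copy of $H_2$. Then $G$ contains an induced $H_1$. We extend it by choosing components of $R$ isomorphic to the components of $H_2$, one at a time. We require each to be induced in $R'$, and to have no vertex equal or adjacent in $R'$ to a vertex already chosen. By (b) and (c), this excludes at most $n^{0.6}+h(2n^c+1)<n^{2/3}$ components at each step. So $G$ already contains an induced $H$, which is impossible.

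Hence $f$ lies in the copy of $H_1$, and therefore in one of the subgraphs counted in (c). At most $hn^{0.6}$ edges of $R'$ are rejected, and so $e(G_N)\ge n^{1+c}/4$.
\end{proof}

\section{Declaration on the use of AI}
This manuscript, including its proofs, was produced by an AI system.

\end{document}
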